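# Root-T inference in large time series regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares can be inconsistent in a time series regression whose number of regressors is proportional to the sample size $T$. We ask when a given coefficient can nevertheless be estimated at the rate $\sqrt T$, without sparsity, if the errors are only known to be uncorrelated with the current regressors. For stationary Gaussian data, the answer depends on one number $\kappa$, the ratio of the dimension to an effective sample size. For $\kappa<1$, we construct an asymptotically normal estimator with consistent standard errors. For $\kappa>1$, we show that no estimator attains the rate $\sqrt T$ locally uniformly. The positive result covers dense VARs and local projections.

## 1 Introduction

VARs, local projections and predictive regressions are often run to learn about one or two coefficients in the presence of many controls. The regressors in such equations respond to past errors. With few regressors, this feedback causes a bias of order $1/T$ (see Nicholls and Pope (1988)). With many autocorrelated regressors, it can make least squares inconsistent, as shown by Mikusheva and Sølvsten (2023).

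In this paper, we determine how many regressors root-$T$ inference can tolerate. The framework is the linear projection
$$y_t=x_t'\beta+e_t,\qquad Ex_te_t=0,\qquad t=1,\dots,T,\tag{1}$$
where the dimension $p$ of $x_t$ may be proportional to $T$. The errors may be serially correlated, and correlated with all leads and lags of the regressors. The parameter of interest is $a'\beta$ for a given vector $a$.

Let $\Gamma_h=Ex_tx_{t-h}'$, and let $\kappa$ be the largest eigenvalue of the infinite matrix
$$K_{jk}=\frac1T\operatorname{tr}\left(\Gamma_j'\Gamma_0^{-1}\Gamma_k\Gamma_0^{-1}\right),\qquad j,k\in\mathbb Z.\tag{2}$$
We find that the dividing line is $\kappa=1$. For serially independent regressors, $\kappa=p/T$. For AR(1) regressors with a common root $\rho$, $\kappa$ is $p$ divided by Bartlett's (1935) effective sample size $T(1-\rho^2)/(1+\rho^2)$. When $\rho=0.9$, root-$T$ estimation in (1) thus becomes impossible once $p/T$ exceeds about $0.105$.

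Our starting point is an idea of Onatski and Wang (2016), who study cointegration tests. They replace the lag operator by a circulant at the cost of a low-rank error, pass to Fourier coordinates, and remove one frequency at a time to get a closed system of equations for resolvent traces. We write the analogous system for a weighted regression and read it backwards: we prescribe the solution that has no bias and solve for the weights. That solution is stable exactly when $\kappa<1$. Rank inequalities do not control a single coefficient, so our proof establishes the system directly for the non-circulant model.

The closest earlier work is Mikusheva and Sølvsten (2023). They assume i.i.d. errors that feed back into finitely many future regressors, and remove the bias by choosing an instrument that sets lagged traces of a residual-maker matrix to zero. Our weights solve trace conditions of the same kind. For one-period feedback, their general sufficient condition is $p<T/5$. They announce an extension to infinite-order feedback and leave autocorrelated errors open. We cover both features and show that our restriction on $p$ cannot be relaxed. On the other hand, they allow non-Gaussian errors and a nonstationary exogenous component, so the two sets of assumptions are not nested.

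Other approaches need $p^3/T\to0$ (Gupta and Seo (2023)), sparsity (Adamek, Smeekes and Wilms (2023)), or independent groups of observations (Cattaneo, Jansson and Newey (2018), Mikusheva, Sølvsten and Jing (2025)). Reweighting by leverage is used to debias inverses of row-sampled matrices in Niu, Liao, Ling and Mahoney (2025). The minimax problem for independent data with $p>T$ is studied by Lu (2026), and we claim no novelty for that special case. What is new in our lower bound is that serial dependence can destroy the root-$T$ rate at arbitrarily small positive values of $p/T$.

Section 2 introduces the estimator and states its limit distribution. Section 3 gives the converse, Section 4 discusses examples, and Section 5 concludes. The Appendix contains the proofs.

## 2 Convergence to the normal distribution

The law of $z_t=(x_t',e_t)'$ and the vector $a$ may depend on $T$. Our procedure is equivariant under linear transformations of $x_t$ and rescaling of $y_t$. We therefore normalize $Ez_tz_t'=I_{p+1}$ and $\|a\|=1$; the econometrician need not know this normalization. Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, and $C$ denotes constants that do not depend on $T$.

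**Assumption A.** *The process $z_t$ is zero-mean, stationary and Gaussian, and $\Lambda_h=Ez_tz_{t-h}'$ satisfies $\sum_h(1+h^2)\|\Lambda_h\|\le C$.*

Let $f(\theta)=\sum_h\Lambda_he^{-ih\theta}$, with upper blocks $F(\theta)$ and $f_{xe}(\theta)$, and let $\int$ denote the average over $[-\pi,\pi]$. The Fourier transform turns $K$ into the integral operator with the nonnegative kernel
$$\mathcal K(\theta,\theta')=\operatorname{tr}\left[F(\theta)F(\theta')\right]/T.$$

We first motivate the estimator heuristically. Treat the Fourier ordinates of the data as independent, and run a regression with weight $1/\Omega(\theta)$ at frequency $\theta$. Removing one frequency at a time by the Sherman–Morrison formula gives
$$R(\theta)=\frac1{\Omega(\theta)+\operatorname{tr}[F(\theta)S]/T},\qquad S^{-1}=\int RF,\qquad \text{bias}\approx S\int Rf_{xe}.\tag{3}$$
Model (1) says only that $\int f_{xe}=0$, so we want $R$ to be constant. For least squares it generally is not. However, if $\Omega=1-\operatorname{tr}F/T$, then $R=1$, $S=I$ solves (3). The linearization of (3) at this solution is the operator $K$.

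We now define the estimator precisely. The observed series may contain deterministic terms of fixed dimension, such as an intercept. Let the $T\times n$ matrix $Q_0$ be an orthonormal basis of their orthogonal complement, and let $X$ and $y$ be the data premultiplied by $Q_0'$. Put $N_h=Q_0'L_hQ_0$, where $(L_h)_{ts}=\mathbf 1\{t-s=h\}$. Let $Q$ be an orthonormal basis of the orthogonal complement of the columns of $X$.

Among the matrices $\Omega=\sum_{|h|\le m}\omega_hN_h$ with $\omega_h=\omega_{-h}$ and $Q'\Omega Q>0$, let $\hat\Omega$ maximize the concave function
$$\log\det(Q'\Omega Q)-\operatorname{tr}\Omega.\tag{4}$$
Define
$$\hat R=Q(Q'\hat\Omega Q)^{-1}Q',\qquad \hat\beta=(X'X)^{-1}X'(I-\hat\Omega\hat R)y.$$
If $\hat\Omega$ is invertible, then $\hat\beta=(X'\hat\Omega^{-1}X)^{-1}X'\hat\Omega^{-1}y$. In contrast to generalized least squares, $\hat\Omega$ depends on the regressors only and need not be positive definite.

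For the standard error, let
$$\hat r=\hat Ry/\sqrt T,\qquad \hat u=\sqrt T(I-\hat R\hat\Omega)X(X'X)^{-1}a,\qquad \hat\Pi_{jk}=\operatorname{tr}(N_j'\hat RN_k\hat R)/T,$$
where $|j|,|k|\le m$. Writing $q(v,w)=(v'N_jw)_{|j|\le m}$, set
$$\hat V=q(\hat r,\hat r)'\hat\Pi^{-1}q(\hat u,\hat u)+q(\hat u,\hat r)'\hat\Pi^{-1}q(\hat r,\hat u).$$
Here $\hat\Pi$ plays the role that the entrywise square of the residual-maker matrix has in Cattaneo, Jansson and Newey (2018).

With $\rho_m=\sum_{|h|>m}\|\Lambda_h\|$, we require the bandwidth $m\ge1$ to satisfy
$$m/T+\sqrt m\,\rho_m=o(T^{-1/2}).\tag{5}$$
Under Assumption A, $m\asymp T^{2/5}$ always qualifies. Under geometric decay, so does $m\asymp\log^2T$.

Finally, define the sequences $\alpha_h=a'\Gamma_ha$, $\sigma_h=Ee_te_{t-h}$, $\gamma_h=Ee_tx_{t-h}'a$ and $\check\gamma_h=\gamma_{-h}$. The long-run variance of $a'x_te_t$ is $V_0=\sigma'\alpha+\check\gamma'\gamma$. Let
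$$V=\sigma'(I-K)^{-1}\alpha+\check\gamma'(I-K)^{-1}\gamma.\tag{6}$$

**Theorem 1.** *Suppose that Assumption A and (5) hold, $\limsup\kappa<1$, and $\liminf V_0>0$. Then (4) has a unique maximizer with probability approaching one, $V_0\le V\le C$ for large $T$, and*
$$\sqrt{T/V}\;a'(\hat\beta-\beta)\Rightarrow N(0,1),\qquad \hat V-V\overset{p}{\to}0.$$

**Remark 2.** The theorem holds along every admissible sequence of laws. Hence the usual confidence interval based on $\hat\beta$ and $\hat V$ is uniformly valid over any class on which the assumptions hold with common constants. If $p/T\to0$, then $\kappa\to0$ and (6) reduces to the classical variance.

## 3 The threshold and its consequences

Formula (6) breaks down at $\kappa=1$. This reflects a feature of the problem and not of the estimator.

Fix a law satisfying Assumption A, with coefficient $\beta_0$. Let $\mathcal N_T(\epsilon)$ consist of the zero-mean stationary Gaussian laws $P$ under which the autocovariances $\Lambda_h^P$ of $(x_t',y_t-x_t'\beta_0)'$ satisfy
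$$\sum_h(1+h^2)\|\Lambda_h^P-\Lambda_h\|\le\epsilon.$$
Write $\beta(P)$ for the projection coefficient under $P$.

**Theorem 3.** *Suppose that Assumption A holds, $f(\theta)\ge c_0I$ for a constant $c_0>0$, $p/T\to c\in(0,\infty)$, and $\liminf\kappa>1$. Then, for all $\epsilon\in(0,1)$ and $M>0$, all unit vectors $a$, and all estimators $\hat t_T$,*
$$\liminf_{T\to\infty}\ \sup_{P\in\mathcal N_T(\epsilon)}P\left(\sqrt T\,|\hat t_T-a'\beta(P)|>M\right)\ge\frac12.$$

Suppose instead that $\limsup\kappa<1$. Renormalizing a law in $\mathcal N_T(\epsilon)$ changes $\kappa$ and $f$ by $O(\epsilon)$, and $f\ge c_0I$ implies $V_0\ge c_0^2$. Theorem 1 then applies uniformly on $\mathcal N_T(\epsilon)$ for small $\epsilon$.

Apart from the boundary case, the two theorems therefore decide, at every such process, whether root-$T$ estimation is locally possible. The answer depends neither on the coefficient of interest nor on the strength of the feedback. In particular, Theorem 3 applies when the regressors are in fact strictly exogenous but the econometrician does not know this.

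## 4 Some examples

Let $x_t$ stack the lags of a stationary Gaussian VAR, and let $A$ be the companion matrix in coordinates where $\Gamma_0=I$. Let $y_t$ be a component of the VAR at date $t+\ell$, with $\ell$ fixed. Then (1) is an equation of the VAR if $\ell=0$, and a local projection if $\ell>0$.

**Corollary 4.** *Suppose that $\|A^h\|\le C\rho^h$ for a fixed $\rho<1$, and that (5) holds. If $\limsup\kappa<1$, the conclusions of Theorem 1 hold for every $a$. Moreover, in terms of the eigenvalues $\lambda_i$ of $A$,*
$$\kappa\le\max_\theta\frac1T\sum_{i=1}^p\frac{1-|\lambda_i|^2}{|1-\lambda_ie^{i\theta}|^2}.$$

No restriction is placed on the rank, sparsity or symmetry of $A$. Since the companion matrix determines $\kappa$, the same threshold applies at all horizons.

For an explicit case, take $p$ independent AR(1) series with root $\rho$, and write $c=p/T$. Then $K_{jk}=c\rho^{|j|+|k|}$ has rank one and $\kappa=c(1+\rho^2)/(1-\rho^2)$. In the original units, (6) gives the asymptotic variance of an estimated own-lag coefficient as
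$$\frac{1-\rho^2+c\rho^2}{1-\kappa}.$$
This is the familiar $1-\rho^2$ at $c=0$, and the degrees-of-freedom factor $1/(1-c)$ at $\rho=0$.

## 5 Conclusion

We have located the boundary of root-$T$ inference in stationary Gaussian regressions identified by contemporaneous orthogonality. Below the boundary, valid confidence intervals require only a concave maximization in $m+1$ variables.

Several questions remain. We do not treat non-Gaussian data or the case $\kappa\to1$, and we have studied neither efficiency nor finite-sample accuracy. Further, the alternatives behind Theorem 3 have errors that are correlated with past regressors. An econometrician who knows that a VAR of given order is correctly specified has more moment conditions and may be able to go beyond $\kappa=1$.

## 6 Appendix

### 6.1 Proof of Theorem 1

#### 6.1.1 Reduction to a saddle-point matrix

Fix $\bar\kappa\in[1/2,1)$ such that $\kappa\le\bar\kappa$ for large $T$. Note that $p/T=K_{00}\le\bar\kappa$. Write $\langle A,B\rangle=\operatorname{tr}(A'B)/T$ and $|B|^2=\langle B,B\rangle$, so that $K_{jk}=\langle\Gamma_j,\Gamma_k\rangle$.

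The matrices $L_h$ are mutually orthogonal, and $I-Q_0Q_0'$ has bounded rank. Hence $\Theta_{jk}=\langle N_j,N_k\rangle$ satisfies
$$0\le\Theta\le I,\qquad \Theta_{jk}=(1-|j|/T)_+\mathbf 1\{j=k\}+O(1/T).\tag{7}$$

Let $Z=X/\sqrt T$, $\varepsilon=(y-X\beta)/\sqrt T$ and $Y=[Z,\varepsilon]$. Then
$$EY_{ti}Y_{sj}=\frac1T\sum_h(N_h)_{ts}(\Lambda_h)_{ij}.\tag{8}$$
Thus the covariance matrix of the entries of $Y$ has norm at most $C/T$. For deterministic conformable $B$, (8) gives
$$EYBY'=\sum_h\langle\Lambda_h,B\rangle N_h,\qquad EY'BY=\sum_h\langle N_h,B\rangle\Lambda_h,\qquad EYBY=\frac1T\sum_hN_hB'\Lambda_h.\tag{9}$$
The last expression is $O(\|B\|/T)$ in norm.

Define the mutually adjoint maps
$$\mathcal S(B)=\sum_h\langle\Gamma_h,B\rangle N_h,\qquad \mathcal T(B)=\sum_h\langle N_h,B\rangle\Gamma_h,$$
and, on matrices of order $n+p$, the map $\mathcal L(B)=\operatorname{diag}\{\mathcal S(B_{22}),\mathcal T(B_{11})\}$. By (7), $|\mathcal S(B)|^2\le\sum_h\langle\Gamma_h,B\rangle^2\le\kappa|B|^2$. The same norm bound holds for $\mathcal T$ and $\mathcal L$. Since also $\|\mathcal L(B)\|\le C|B|$, we obtain
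$$\|\mathcal L^k(B)\|\le C\bar\kappa^{k/2}\|B\|,\qquad k\ge0.\tag{10}$$

For $s\in[0,1]$, put
$$\mathcal Z=\begin{pmatrix}0&Z\\Z'&0\end{pmatrix},\qquad M=\begin{pmatrix}I_n&0\\0&-I_p\end{pmatrix},\qquad H_s=M+s^2\operatorname{diag}\{-\mathcal S(I),I\}+s\mathcal Z.$$
By (9), $E\mathcal ZB\mathcal Z=\mathcal L(B)+O(\|B\|/T)$, with no error if $B$ is block-diagonal. By (7), $H_s=M+s^2\mathcal L(M)+s\mathcal Z+O(1/T)$.

With $\Omega_0=I-\mathcal S(I)$, write
$$H_1=\begin{pmatrix}\Omega_0&Z\\Z'&0\end{pmatrix},\qquad G_s=H_s^{-1},\qquad G=G_1=\begin{pmatrix}R&U\\U'&-S\end{pmatrix}.$$
Then $R=Q(Q'\Omega_0Q)^{-1}Q'$ and $U=(I-R\Omega_0)Z(Z'Z)^{-1}$. Therefore
$$b=U'\varepsilon,\qquad r=R\varepsilon,\qquad u=Ua$$
are the versions of $\hat\beta-\beta$, $\hat r$ and $\hat u$ that use $\Omega_0$ in place of $\hat\Omega$.

#### 6.1.2 Invertibility

We use Theorem 2.1 of Bandeira, Boedihardjo and van Handel (2023) in the following form. Let $H=A_0+\sum g_iA_i$, with self-adjoint $d\times d$ matrices $A_i$ and i.i.d. standard normal $g_i$. Let $H_{\rm free}=A_0\otimes1+\sum A_i\otimes s_i$, with free standard semicircular $s_i$. Let $v^2$ be the norm of the covariance matrix of the entries of $H$, and let $\varsigma^2=\|\sum_{i\ge1} A_i^2\|$. Then, with probability at least $1-e^{-t^2}$, every eigenvalue of $H$ is within
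$$C\{(v\varsigma)^{1/2}(\log d)^{3/4}+vt\}$$
of the spectrum of $H_{\rm free}$.

**Lemma 5.** *There is a constant $C_1$ such that, outside an event of probability $O(e^{-T/C})$,*
$$\|Y\|\le C_1,\qquad \sup_s\|G_s\|\le C_1,\qquad Q'\Omega_0Q>0.$$

**Proof of Lemma 5.** For unit vectors $v,w$, the variable $v'Yw$ is Gaussian with variance at most $C/T$. A net argument then bounds $\|Y\|$.

Write $\mathcal Z=\sum g_iA_i$. Realize $s_i$ as $l_i+l_i^*$, where the $l_i$ are creation operators on the full Fock space, so that $l_i^*l_j=\mathbf 1\{i=j\}$. Put $L=s\sum A_i\otimes l_i$. Then $L^*BL=s^2\mathcal L(B)$ for block-diagonal $B$. This gives a factorization of the kind used by Lehner (1999):
$$(H_s)_{\rm free}=(1+ML)^*M(1+ML)+O(1/T).$$
Block-diagonal matrices commute with $M$, so (10) yields
$$\|(ML)^k\|^2=s^{2k}\|\mathcal L^k(I)\|\le C\bar\kappa^{k/2}.$$
Hence $1+ML$ and $(H_s)_{\rm free}$ have uniformly bounded inverses.

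Apply the quoted theorem with $v^2\le C/T$, $\varsigma\le C$, and $t$ a small multiple of $\sqrt T$. This bounds $\|G_s\|$ for each $s$. Since $H_s$ is Lipschitz in $s$ when $\|Y\|$ is bounded, a fixed finite grid gives the bound for all $s$.

It follows that $H_1$ has the same inertia as $H_0=M$, with $p$ negative eigenvalues. But the number of negative eigenvalues of the saddle-point matrix $H_1$ is $p$ plus that of $Q'\Omega_0Q$. Hence $Q'\Omega_0Q>0$. $\square$

#### 6.1.3 A system of equations for the inverse

Let $\chi(Y)\in[0,1]$ be a cutoff with bounded Lipschitz constant. It equals one when the two norm bounds of Lemma 5 hold, and vanishes unless they hold with $2C_1$. Write $\bar E\xi=E\chi\xi$, and write $\xi=O_2(\delta)$ if $\bar E\|\xi\|^2\le C\delta^2$. Terms containing $1-\chi$ or a derivative of $\chi$ are exponentially small and are absorbed in the remainders.

Let $P$ be a product of a bounded number of factors taken from $Y$, $Y'$, the blocks of $G_s$, and bounded deterministic matrices. For deterministic unit vectors $v,w$, the gradient of $v'Pw$ in $Y$ is $O(1)$ on the support of $\chi$. For deterministic $B$, that of $\langle B,P\rangle$ is $O(\|B\|T^{-1/2})$. The Gaussian Poincaré inequality gives
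$$v'Pw=\bar Ev'Pw+O_2(T^{-1/2}),\qquad\langle B,P\rangle=\bar E\langle B,P\rangle+O_2(\|B\|/T).\tag{11}$$
By summability of $\|\Lambda_h\|$, we also have $\mathcal L(P)=\mathcal L(\bar EP)+O_2(1/T)$. We combine these bounds with Gaussian integration by parts, as in Haagerup and Thorbjørnsen (2005).

**Lemma 6.** *Let $\Pi^0=\sum_{l\ge0}(\Theta K)^l\Theta$. Then $\bar EG=M+O(1/T)$ and, uniformly in $j,k$,*
$$\Pi_{jk}:=\langle N_j,RN_kR\rangle=\Pi^0_{jk}+O_2(1/T).$$

**Proof of Lemma 6.** Put $D_s=\bar EG_s-M$. Integration by parts gives
$$\bar E\mathcal ZG_s=-s\,\mathcal L(\bar EG_s)\bar EG_s+O(1/T).$$
Taking expectations in $H_sG_s=I$, we obtain the rigorous counterpart of (3):
$$\left(M-s^2\mathcal L(D_s)\right)(M+D_s)=I+O(1/T).$$
Thus $D_s-s^2\mathcal L(D_s)=O(\|D_s\|^2+1/T)$. By (10), $\|D_s\|\le C(\|D_s\|^2+1/T)$. Now $D_s$ is continuous in $s$, and $D_0$ is exponentially small. Hence $\|D_s\|$ stays on the lower branch of this inequality, and $D_1=O(1/T)$.

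Next, let $B=\operatorname{diag}\{N_k,0\}$ and $\Xi=\bar E\,GBG$. Integration by parts and the first claim give
$$\bar E\,\mathcal ZGBG=-\mathcal L(M)\Xi-\mathcal L(\Xi)M+O(1/T).$$
The identity $H_1GBG=BG$ now yields $\Xi-\mathcal L(\Xi)=B+O(1/T)$. By (10),
$$\bar E\,RN_kR=\sum_{l\ge0}(\mathcal{ST})^l(N_k)+O(1/T).$$
Take the inner product with $N_j$ and use (11). $\square$

The matrix $\Pi^0$ is symmetric, satisfies $\Theta\le\Pi^0\le CI$, and is unchanged when both indices change sign. By (7), the $j$-th column of $I-\Theta$ has squared norm at most $(|j|+C)/T$. Since $|K_{jk}|\le\|\Lambda_j\|\|\Lambda_k\|$, Assumption A shows that $(I-\Theta)K$, $(I-\Theta)\alpha$ and $(I-\Theta)\gamma$ are $O(T^{-1/2})$. Consequently,
$$\sigma'\Pi^0\alpha+\check\gamma'\Pi^0\gamma=V+O(T^{-1/2}).\tag{12}$$

#### 6.1.4 Asymptotic normality

Let $\iota$ be the last basis vector of $\mathbb R^{p+1}$, and put $\tilde a=(a',0)'$, $r^\sharp=(-b',1)'$ and $u^\sharp=(a'S,0)'$. Differentiation of $G$ gives, for $q\in\{r,u\}$,
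$$dR=-U\,dZ'R-R\,dZ\,U',\qquad dq=R\,dY\,q^\sharp-U\,dZ'q,\qquad d(a'b)=u'dY\,r^\sharp+r'dY\,u^\sharp.\tag{13}$$
Integration by parts amounts to replacing an explicit factor $Y$ by an independent copy $\tilde Y=[\tilde Z,\tilde\varepsilon]$, and differentiating the other factors in the direction $\tilde Y$. Let $\tilde E$ average over this copy. By (7), (9), (11) and Lemma 6,
$$\tilde E\,\tilde Y'R\tilde Y=I_{p+1}+O_2(1/T).\tag{14}$$

Let $w=\sqrt Ta'b$, and let $\phi$ be bounded with a bounded continuous derivative. Since $r'Z=0$, we have $\bar E[\sqrt T\,r'Za\,\phi(w)]=0$. Integrate by parts in the explicit $Z$. The derivative of $r$ produces
$$r^{\sharp\prime}\tilde E[\tilde Y'R\tilde Y]\tilde a-r'\tilde E[\tilde ZU'\tilde Z]a=-a'b+O_2(1/T).$$
The contribution of the derivative of $\phi(w)$ is computed from (8) and (13). The result is
$$\bar E\,w\phi(w)=\bar E\,V_*\phi'(w)+O(T^{-1/2}),\tag{15}$$
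where
$$V_*=\sum_h\left[(u'N_hr)(r^{\sharp\prime}\Lambda_h\tilde a)+(r'N_hr)(u^{\sharp\prime}\Lambda_h\tilde a)\right].$$
Taking $\phi=1$ shows that $\bar Ea'b=O(1/T)$, and this holds for every unit vector $a$. Hence (11) and Lemma 6 imply, for deterministic unit $v$,
$$v'(r^\sharp-\iota)=O_2(T^{-1/2}),\qquad v'(u^\sharp-\tilde a)=O_2(T^{-1/2}).\tag{16}$$

**Lemma 7.** *Uniformly in $j$, and up to errors $O_2(T^{-1/2})$,*
$$r'N_jr=(\Pi^0\sigma)_j,\qquad u'N_ju=(\Pi^0\alpha)_j,\qquad r'N_ju=(\Pi^0\gamma)_j,\qquad u'N_jr=(\Pi^0\check\gamma)_j.$$

**Proof of Lemma 7.** For $q\in\{r,u\}$ and $v\in\{\iota,\tilde a\}$, integrate $q'N_jRYv$ by parts in the explicit $Y$. By (13) there are four terms. Two are of the last type in (9), and so are $O(1/T)$. The other two give
$$\bar E\,q'N_jRYv=\bar E\left[q^{\sharp\prime}\tilde E[\tilde Y'RN_jR\tilde Y]v-q'N_jU\,\tilde E[\tilde Z'R\tilde Y]v\right]+O(1/T).$$
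Let $v_1$ consist of the first $p$ entries of $v$. By (9) and (14),
$$\bar E\,q'N_j(RYv+Uv_1)=\sum_h\bar E\left[\Pi_{hj}\,q^{\sharp\prime}\Lambda_hv\right]+O(1/T).$$
The vector $RYv+Uv_1$ equals $r$ for $v=\iota$, and $u$ for $v=\tilde a$. Lemma 6, (11) and (16) give the first three claims. The fourth follows from $N_j'=N_{-j}$. $\square$

Lemma 7, (12) and (16) show that $V_*=V+O_2(T^{-1/2})$. By (15), the function $\psi(\lambda)=\bar Ee^{i\lambda w}$ satisfies $\psi'(\lambda)=-\lambda V\psi(\lambda)+o(1)$, locally uniformly in $\lambda$. Hence $\psi(\lambda)=e^{-\lambda^2V/2}+o(1)$.

Clearly $V\le C$. For the lower bound, note that the Fourier transforms of $\alpha$ and $\sigma$ are nonnegative, and $|\gamma(\theta)|^2\le\alpha(\theta)\sigma(\theta)$. Therefore
$$2|\gamma(\theta)\gamma(\theta')|\le\alpha(\theta)\sigma(\theta')+\sigma(\theta)\alpha(\theta').$$
Each $K^l$ with $l\ge1$ has a nonnegative symmetric kernel, so $\sigma'K^l\alpha+\check\gamma'K^l\gamma\ge0$. Summing over $l$ gives $V\ge V_0$. We conclude that $w/\sqrt V\Rightarrow N(0,1)$.

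#### 6.1.5 Estimated weights and variance

A subscript $m$ will denote restriction to the indices $|j|\le m$. By Lemma 6 and (7),
$$\|\Pi_m-\Pi_m^0\|=O_{\rm P}(m/T),\qquad \Pi_m^0\ge(1-O(m/T))I.\tag{17}$$
Write $\Omega(\omega)=\sum_{|h|\le m}\omega_hN_h$, and let $R(\omega)$ and $\Pi_m(\omega)$ be the corresponding versions of $R$ and $\Pi_m$. For $\omega_h^0=\mathbf 1\{h=0\}-\langle\Gamma_h,I\rangle$, we have
$$\|\Omega(\omega^0+v)-\Omega_0\|\le\rho_m+\sqrt{2m+1}\,\|v\|.\tag{18}$$
On the event of Lemma 5, a symmetric perturbation of $\Omega_0$ of small norm $\delta$ preserves $Q'\Omega Q>0$ and changes $G$ by $O(\delta)$. It also changes $\Pi_m$ by $O(\delta)$ in norm, because $|\Omega(v)|\le\|v\|$.

Divide (4) by $T$. At $\omega^0$, its derivative in a symmetric direction $v$ is $\langle\Omega(v),R(\omega^0)-I\rangle$. Since $\langle N_h,R-I\rangle=O_2(1/T)$, this is at most $\delta_T\|v\|$ for a positive $\delta_T=O_{\rm P}(\sqrt m/T+\rho_m)$. The second derivative at $\omega$ is $-v'\Pi_m(\omega)v$.

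By (5), (17) and (18), with probability approaching one, $\Pi_m(\omega)\ge I/2$ throughout the ball $\|\omega-\omega^0\|\le5\delta_T$. The objective is then strictly concave on the ball, and smaller on its boundary than at its centre. By global concavity, it has a unique maximizer, which lies inside the ball. Hence
$$\|\hat\Omega-\Omega_0\|=o_{\rm P}(T^{-1/2}).$$

It follows that $\hat\beta-\beta$, $\hat r$ and $\hat u$ differ from $b$, $r$ and $u$ by $o_{\rm P}(T^{-1/2})$ in norm. This proves the limit law for $\hat\beta$.

Moreover, $\|\hat\Pi-\Pi_m^0\|=o_{\rm P}(1)$. By Lemma 7, the four vectors in $\hat V$ differ from $\Pi_m^0\sigma_m$, $\Pi_m^0\alpha_m$, $\Pi_m^0\check\gamma_m$ and $\Pi_m^0\gamma_m$ by $O_{\rm P}(\sqrt{m/T}+\rho_m)$ in norm. Together with (12) and (17), this gives $\hat V=V+o_{\rm P}(1)$. $\square$

### 6.2 Proof of Theorem 3

We construct two priors on $\mathcal N_T(\epsilon)$ that separate $a'\beta$ but generate almost the same distribution of the data. They perturb the spectral density independently on many narrow bands. The covariance between $x_t$ and $y_t$ is then hidden in a long product of these perturbations. This construction is a counterpart of the chain statistics used for estimation by Kong and Valiant (2018).

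Symbols introduced in Section 6.1 are reused with new meanings. Without loss of generality, $\beta_0=0$. Fix $\kappa_0\in(1,\liminf\kappa)$, a number $\lambda\in(0,1)$ with $\lambda^4\kappa_0>1$, and a small $\delta>0$. We then choose, in this order, a large integer $k$, a large integer $J$, and a small $\eta>0$. None of them depends on $T$.

#### 6.2.1 The priors

Let $F^\circ(\theta)$ be the Schur complement of the last diagonal entry of $f(\theta)$. It is uniformly Lipschitz in $\theta$, and
$$c_0I\le F^\circ\le CI,\qquad f\ge\operatorname{diag}\{F^\circ,0\}.$$
Since $F-F^\circ$ has rank at most one, the kernel $\mathcal K^\circ$ built from $F^\circ$ equals $\mathcal K+O(1/T)$.

Split $(0,\pi)$ into $J$ arcs of normalized length $b=1/(2J)$, with midpoints $\theta_j$. Put $\theta_{-j}=-\theta_j$ and $F_{\pm j}=F^\circ(\theta_{\pm j})$. Let $\varphi_1,\dots,\varphi_J$ be translates of one smooth function, with $\varphi_j$ supported in the $j$-th arc, $0\le\varphi_j\le\lambda$, and $\int\varphi_j=\lambda^2b$.

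Let $W_1,\dots,W_J$ be independent traceless Hermitian $p\times p$ matrices with density proportional to
$$\exp(-p\|W\|_F^2/2)\,\mathbf 1\{\|W\|\le3\}.$$
The truncation is asymptotically negligible, so $E\|W_j\|_F^2=p(1+o(1))$. Given these matrices, let $\zeta_{jt}$ be independent circularly symmetric complex stationary Gaussian processes, with spectral densities
$$J^{-2}I+\varphi_j(\theta)(I+\eta W_j).$$

At $\eta=0$, the spectral density of $\sum_j2\operatorname{Re}(F_j^{1/2}\zeta_{jt})$ is at most $\lambda F^\circ+(C/J)I$. Also, $f-\lambda\operatorname{diag}\{F^\circ,0\}\ge(1-\lambda)c_0I$. Put $\varrho^2=(1-\lambda)c_0/2$. For large $J$, there is therefore a stationary Gaussian process $(x_t^0,y_t^0)$ such that
$$x_t=x_t^0+\sum_j2\operatorname{Re}(F_j^{1/2}\zeta_{jt})+\varrho\omega_t,\qquad y_t=y_t^0+\varrho(\xi_t+\tau g'\omega_t)\tag{19}$$
has the original law when $\eta=\tau=0$. Here $(\omega_t',\xi_t)'$ is standard Gaussian white noise. This noise, $(x^0,y^0)$ and $(W,\zeta)$ are mutually independent.

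Define the real symmetric matrices $D_j=2\operatorname{Re}(F_j^{1/2}W_jF_j^{1/2})$, and set
$$g=\sum_{j_1,\dots,j_k\text{ distinct}}D_{j_k}\cdots D_{j_1}a,\qquad \nu=E\|g\|^2.$$
The vector $g$ is bounded and Lipschitz in $(W_j)$, uniformly in $T$. The first prior has $\tau=0$. The second has $\tau>0$ given by
$$T\tau^2(\eta^2bT/p)^k\nu=\delta^2.\tag{20}$$
Conditionally on $(W_j)$, the process (19) is stationary Gaussian, with
$$Ex_tx_t'=\Gamma=I+\eta\lambda^2b\sum_jD_j,\qquad\beta=\varrho^2\tau\Gamma^{-1}g.\tag{21}$$

#### 6.2.2 Separation of the coefficients

**Lemma 8.** *There is a constant $c_1>0$, independent of $k$, such that $(bp/T)^k\nu\ge c_1\kappa_0^k$ when $J$, and then $T$, is large enough.*

**Proof of Lemma 8.** In the expansion of $\|g\|^2$, a term has zero mean unless each $W_j$ in it occurs twice. So only covariances matter. By unitary invariance,
$$EW_{rs}W_{tu}=(1+o(1))\left(p^{-1}\mathbf 1\{r=u,s=t\}-p^{-2}\mathbf 1\{r=s,t=u\}\right).$$
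The second term contributes $o(1)$.

Write $D_j$ as $F_j^{1/2}W_jF_j^{1/2}$ plus its conjugate, and sum over matrix indices. Each pairing gives $p^{-k}$ times a bounded bilinear form times a product of traces, each of which is $O(p)$. By the usual genus count, there are $k$ traces only if the pairing is non-crossing and never joins $W_j$ to its conjugate. Every pair joins $g'$ to $g$, so only the nested pairing qualifies. Thus
$$\left(\frac{bp}T\right)^k\nu=b^k\sum a'F_{j_1}a\ \prod_{i<k}\mathcal K^\circ(\theta_{j_i},\theta_{j_{i+1}})\ \frac{\operatorname{tr}F_{j_k}}T+o(1),$$
where the sum is over signed indices with distinct absolute values.

The two outer factors are bounded below by $c_0$ and $c_0p/T$. What remains is a Riemann sum for $\int(\mathcal K^\circ)^{k-1}1$, with error at most $C_k/J$ uniformly in $T$.

The operator $\mathcal K^\circ$ is positive semidefinite, its kernel is bounded and nonnegative, and its top eigenvalue exceeds $\kappa_0$. Its normalized top eigenfunction can be taken nonnegative. It is bounded by $C$, so its integral is at least $1/C$. Therefore $\int(\mathcal K^\circ)^{k-1}1\ge\kappa_0^{k-1}/C^2$. $\square$

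In particular, $\tau=O(T^{-1/2})$. As the $\varphi_j$ are smooth, both priors are supported on $\mathcal N_T(\epsilon)$ for small $\eta$ and large $T$.

We shall use two standard consequences of the Brascamp–Lieb (1976) inequality. Consider a density $e^{-U}$ on a convex set, with $\nabla^2U\ge\mu I$. A 1-Lipschitz function has variance at most $1/\mu$ under this density. Moreover, any other law whose mean differs by $v$ has Kullback–Leibler divergence at least $\mu\|v\|^2/2$ from it.

Expand $\Gamma^{-1}$ in (21) in powers of $\eta$. A product of at most $k$ matrices $D_j$ contributes to $Ea'\Gamma^{-1}g$ only if it has $k$ distinct indices. Hence
$$Ea'\Gamma^{-1}g=(-\eta\lambda^2b)^k\nu+O(\eta^{k+1}).$$
The variance of $a'\Gamma^{-1}g$ is $O(1/p)$. For small $\eta$, (20) and Lemma 8 show that, with probability approaching one under the second prior,
$$T(a'\beta)^2\ge\tfrac14\varrho^4T\tau^2(\eta\lambda^2b)^{2k}\nu^2\ge\tfrac14c_1\varrho^4\delta^2(\lambda^4\kappa_0)^k>4M^2.\tag{22}$$
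The last inequality determines our choice of $k$. Under the first prior, $\beta=0$.

#### 6.2.3 Closeness of the data distributions

Let the econometrician observe $x_t^0$, $y_t^0$, $\zeta_{jt}$, $\omega_t$ and $\xi_t+\tau g'\omega_t$ for $1\le t\le T$. This can only increase the total variation distance between the two distributions. Write $\zeta$ for the observed values of all the $\zeta_{jt}$, and put $\hat g=E[g\mid\zeta]$.

**Lemma 9.** *For small $\eta$ and large $T$, the negative log-density of $(W_j)$ given $\zeta$ has Hessian at least $(p/2)I$, and $T\tau^2E\|\hat g\|^2\le\delta^2$.*

**Proof of Lemma 9.** Let $\mu_i$ be the eigenvalues of the $T\times T$ Toeplitz matrix with symbol $\varphi_j$. They do not depend on $j$. Put $t_i=\mu_i/(\mu_i+J^{-2})$. An invertible transformation of the time index turns the sample of $\zeta_{jt}$ into independent complex normal vectors $v_1,\dots,v_T$ with covariances $I+\eta t_iW_j$. By Szegő's theorem, the Toeplitz matrix has the same limiting spectral distribution as the corresponding circulant, so
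$$\frac1T\sum_it_i^2\to\int\left(\frac{\varphi_j}{\varphi_j+J^{-2}}\right)^2<b.\tag{23}$$

Given $\zeta$, the $W_j$ are independent. Up to a constant, each has negative log-density
$$\frac p2\|W\|_F^2+\sum_i\log\det(I+\eta t_iW)+\sum_iv_i^*(I+\eta t_iW)^{-1}v_i.$$
The last sum is convex, and the Hessian of the middle one is at least $-C\eta^2TI$. This proves the first claim.

Let $\hat W_j=E[W_j\mid\zeta]$. The expected divergence of the posterior from the prior is the mutual information between $W_j$ and $\zeta$. It is bounded by the expected divergence of the law of $(v_i)$ given $W_j$ from the standard complex normal law. Since the prior has mean zero,
$$\frac p2E\|\hat W_j\|_F^2\le\sum_iE\left[\eta t_i\operatorname{tr}W_j-\log\det(I+\eta t_iW_j)\right]\le\frac{1+C\eta}2\,\eta^2\sum_it_i^2\,E\|W_j\|_F^2.$$
By (23), the ratio $\vartheta=E\|\hat W_j\|_F^2/E\|W_j\|_F^2$ is at most $\eta^2bT/p$ for small $\eta$ and large $T$.

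The laws of $W_j$ and $\hat W_j$ are invariant under unitary conjugation, which acts irreducibly on traceless Hermitian matrices. So the covariance of $\hat W_j$ is exactly $\vartheta$ times that of $W_j$.

The indices in each term of $g$ are distinct. Hence $\hat g$ is obtained from $g$ by replacing each $W_j$ with $\hat W_j$. These posterior means are independent and centred, and every nonzero term of $E\|\hat g\|^2$ contains exactly $k$ covariances. Thus $E\|\hat g\|^2=\vartheta^k\nu$, and (20) completes the proof. $\square$

The law of $(x^0,y^0,\zeta)$ is the same under both priors. Conditionally on these variables, let $\chi^2$ be the chi-squared divergence of the second distribution of the remaining observations from the first. With $g$ and $\tilde g$ independent draws from the posterior,
$$\begin{aligned}1+\chi^2&=E\left[\exp\Big(\tau^2\sum_t(g'\omega_t)(\tilde g'\omega_t)\Big)\,\Big|\,\zeta\right]\\&=E\left[\left((1-\tau^2g'\tilde g)^2-\tau^4\|g\|^2\|\tilde g\|^2\right)^{-T/2}\,\Big|\,\zeta\right].\end{aligned}$$
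Both $T\tau^2$ and $\|g\|$ are bounded. The conditional mean of $g'\tilde g$ is $\|\hat g\|^2$, and its conditional variance is $O(1/p)$ by Lemma 9. Hence, uniformly in $\zeta$,
$$1+\chi^2=\exp\left(T\tau^2\|\hat g\|^2\right)+o(1).$$

By Lemma 9 and Markov's inequality, the exponent exceeds $\delta$ with probability at most $\delta$. The total variation distance between the two distributions of the data is therefore at most $d_\delta+o(1)$, where
$$d_\delta=\delta+\tfrac12\sqrt{e^\delta-1}.$$

Consider the test that rejects the first prior when $\sqrt T|\hat t_T|>M$. Its two error probabilities sum to at least $1-d_\delta-o(1)$. By (22), each is at most the supremum in Theorem 3 plus $o(1)$. Letting $T\to\infty$ and then $\delta\to0$ completes the proof. $\square$

### 6.3 Proof of Corollary 4

Here $e_t$ is a forecast error. For $h\ge0$, we have $\Gamma_h=A^h$ and $Ee_tx_{t-h}=0$. For $h>\ell$, we have $\sigma_h=0$ and $\|Ex_te_{t-h}\|\le\|A^{h-\ell-1}\|$. Assumption A follows.

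Further, $\check\gamma'\gamma=0$, so $V_0=\int\alpha(\theta)\sigma(\theta)$. The function $\alpha(\theta)$ is nonnegative and bounded, with mean one. The function $\sigma(\theta)$ is a nonnegative trigonometric polynomial of degree at most $\ell$ with mean one. By compactness of this set of polynomials, the measure of $\{\sigma(\theta)<\delta\}$ tends to zero with $\delta$, uniformly in $T$. Hence $V_0$ is bounded away from zero, and Theorem 1 applies.

Finally, the Schur test gives
$$\kappa\le\max_\theta\int\mathcal K(\theta,\cdot)=\max_\theta\operatorname{tr}F(\theta)/T.$$
Substituting $\operatorname{tr}\Gamma_h=\sum_i\lambda_i^{|h|}$ yields the stated bound. $\square$

## References

Adamek, R., Smeekes, S. and Wilms, I. (2023). Lasso inference for high-dimensional time series. *Journal of Econometrics* 235.

Bandeira, A., Boedihardjo, M. and van Handel, R. (2023). Matrix concentration inequalities and free probability. *Inventiones Mathematicae* 234. arXiv:2108.06312.

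Bartlett, M. (1935). Some aspects of the time-correlation problem in regard to tests of significance. *Journal of the Royal Statistical Society* 98.

Brascamp, H. and Lieb, E. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* 22.

Cattaneo, M., Jansson, M. and Newey, W. (2018). Inference in linear regression models with many covariates and heteroscedasticity. *Journal of the American Statistical Association* 113.

Gupta, A. and Seo, M. (2023). Robust inference on infinite and growing dimensional time series regression. *Econometrica* 91.

Haagerup, U. and Thorbjørnsen, S. (2005). A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. *Annals of Mathematics* 162.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS* 31.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. *American Journal of Mathematics* 121.

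Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.

Mikusheva, A. and Sølvsten, M. (2023). Linear regression with weak exogeneity. arXiv:2308.08958, version of January 2024.

Mikusheva, A., Sølvsten, M. and Jing, B. (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.

Nicholls, D. and Pope, A. (1988). Bias in the estimation of multivariate autoregressions. *Australian Journal of Statistics* 30A.

Niu, C., Liao, Z., Ling, Z. and Mahoney, M. (2025). Fundamental bias in inverting random sampling matrices with application to sub-sampled Newton. arXiv:2502.13583.

Onatski, A. and Wang, C. (2016). Alternative asymptotics for cointegration tests in large VARs. arXiv:1605.08880.
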